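\documentclass[twoside,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Hb}{H_{\mathrm{b}}}
\newcommand{\Cs}{C_{\mathrm{sbs}}}
\newcommand{\Cb}{\bar{C}_{\mathrm{sbs}}}
\newcommand{\Cm}{C_{\mathrm{mc}}}
\newcommand{\Rbm}{R_{\mathrm{BM}}}

\begin{document}

\title{State-Dependent DMC with a Causal Helper:\\ The Worth of Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A helper observes the IID state of a memoryless channel causally and, at each channel use, sends the encoder one of $N$ symbols. Helpers with memory are known to outperform symbol-by-symbol helpers on some channels. We ask by how much. On every channel, whatever its alphabets, memory adds at most $\log N+2$ bits to the capacity and multiplies it by at most $N+3$. Both bounds are nearly attained. The largest additive gain exceeds the description rate $\log N$ for every $N$ and is at least $\log(eN)-o(1)$; for a one-bit helper it lies between $1.32$ and $1.45$ bits. The largest multiplicative gain is $N+1+o(1)$. The additive bound follows from a single-letter converse and from a channel-independent rounding of any helper to a symbol-by-symbol one. It extends to multiple-access channels with any number of transmitters. The block-Markov scheme of Lapidoth and Wang is shown to be suboptimal, by a factor that can approach $N+1$.
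\end{abstract}

\section{Introduction and Problem Setup}

An encoder that observes the state of a state-dependent discrete memoryless channel (SD-DMC) causally and perfectly loses nothing by forgetting the past states \cite{shannon58}. Lapidoth and Wang \cite{lw} discovered that the past does matter when the state reaches the encoder through a helper who can send only one of $N$ symbols per channel use. They exhibited a channel with independent and identically distributed (IID) states on which a one-bit helper with memory beats every symbol-by-symbol helper by about one bit, and they proposed a block-Markov scheme for general channels.

This raises the question of how much can be lost by describing each state on its own, and of whether the block-Markov scheme recovers the loss. No cut-set argument answers it, because a single bit of help to the encoder can increase capacity by an unbounded amount \cite{jafar06}. Nor do the upper bounds obtained in \cite{lw} by revealing the message to the helper or the state to the decoder: even the smaller of the two can be loose by arbitrarily many bits (Remark~\ref{rem:genies} ahead).

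We answer the question for all channels. Let $C$ be the causal-helper capacity and $\Cs$ the capacity with symbol-by-symbol helpers. Define
\begin{equation}
\Gamma(N)\triangleq\sup\,(C-\Cs),\qquad \Lambda(N)\triangleq\sup\,\frac{C}{\Cs},
\end{equation}
where the suprema are over all SD-DMCs of all finite alphabets, with $\Cs>0$ in the second. We show (Theorems~\ref{thm:add} and~\ref{thm:mult}) that, in bits,
\begin{gather}
\log N<\Gamma(N)\le\log N+2,\qquad \liminf_{N\to\infty}\bigl(\Gamma(N)-\log N\bigr)\ge\log e,\\
N+1\le\Lambda(N)\le N+3,\qquad \lim_{N\to\infty}\bigl(\Lambda(N)-N\bigr)=1 .
\end{gather}
A single-letter expression thus approximates the capacity of every channel, both additively and multiplicatively, to an accuracy that depends only on the description rate. These bounds play for the helper's memory the role that the half-bit and factor-of-two bounds \cite{coverpombra89} play for feedback on Gaussian channels.

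Memory can be used in two ways. It lets the encoder forward past help to the decoder, as in \cite{lw}. It also lets the helper use its choice of description to signal past states to the decoder. Each use can be worth $\log N$, so one might expect a total of $2\log N$. We find that the two can be combined to exceed $\log N$, but never by more than two bits. The same bound holds for the total rate lost on a multiple-access channel (Theorem~\ref{thm:mac}). The block-Markov scheme of \cite{lw} never gains more than $\log N$ and is not optimal (Theorem~\ref{thm:bm}). We do not give a formula for $C$ itself.

Rate-limited state descriptions go back to \cite{heegardelgamal83} and, for descriptions to the decoder, to \cite{ahlswedehan83}. Capacity results are available when the decoder knows the state \cite{rss05,lw}, when the helper knows the message \cite{lw,lwy}, and when the helper sees the past channel inputs \cite{lscrib}. Our rounding is a variant of the one that Kleinberg and Tardos \cite{kleinbergtardos02} introduced for labeling problems, and its analysis borrows from \cite{bvz01} the idea of summing over ``expansion moves.'' Our examples build on those of \cite[Sec.~III]{lw} and on the cooperative transmission of past states in \cite{lscommon}.

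\subsection{The channel model}

The input, output, and state alphabets $\set{X}$, $\set{Y}$, and $\set{S}$ are finite, and the description alphabet $\set{T}$ has $N\ge2$ elements. The states are IID $\sim P_S$ and independent of the uniformly drawn message $M$. The channel is memoryless with law $W(y|x,s)$. At time $i$ the helper and the encoder produce
\begin{equation}
T_i=h_i(S^i)\in\set{T},\qquad X_i=f_i(M,T^i),
\end{equation}
and after $n$ channel uses the decoder guesses $M$ from $Y^n$. The capacity $C$ is the supremum of the rates at which the average probability of error can be made to vanish. We write $\Cs$ for the capacity when the helper is \emph{symbol-by-symbol}, $T_i=h_i(S_i)$, and $\Cm$ when it is \emph{message-cognizant}, $T_i=h_i(M,S^i)$. Thus $\Cs\le C\le\Cm$. Logarithms are binary unless written $\ln$, and $\Hb$ is the binary entropy function.

A \emph{quantizer} is a mapping $z\colon\set{S}\to\set{T}$, and a \emph{strategy} is a mapping $u\colon\set{T}\to\set{X}$. In single-letter expressions, $U$ is a random strategy and $Z$ a random quantizer, the pair $(U,Z)$ is independent of $S\sim P_S$, and
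\begin{equation}\label{eq:joint}
T=Z(S),\qquad X=U(T),\qquad Y\sim W(\cdot|X,S).
\end{equation}
In this notation, it is shown in \cite[Secs.~II-A and II-B]{lw} that
\begin{align}
\Cs&=\max I(U;Y) &&\text{over all $P_U$ and all deterministic $Z$,}\label{eq:sbs}\\
\Cm&=\max I(U,Z;Y) &&\text{over all joint distributions of $(U,Z)$.}\label{eq:mc}
\end{align}
When the decoder also receives the help, we denote the capacity by $\bar C$. Its symbol-by-symbol counterpart is $\Cb=\max I(U;Y|T)$, where the maximum is as in \eqref{eq:sbs}. Since $I(U;Y|T)=I(U;Y,T)$,
\begin{equation}\label{eq:bar}
\Cs\le\Cb\le\Cs+\log N .
\end{equation}
We shall repeatedly use the fact that, for any positive probability mass function (PMF) $Q$ on $\set{Y}$,
\begin{equation}\label{eq:duality}
I(U;Y)=\sum_u P_U(u)\,D\bigl(P_{Y|U}(\cdot|u)\,\big\|\,Q\bigr)-D(P_Y\|Q).
\end{equation}

Section~\ref{sec:capacity} contains the bounds that hold for all channels. Section~\ref{sec:examples} constructs channels that nearly attain them, Section~\ref{sec:bm} treats the block-Markov scheme, and Section~\ref{sec:conclusion} concludes.

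\section{Capacity Results}\label{sec:capacity}

\subsection{A single-letter upper bound}

\begin{theorem}\label{thm:ub}
For every SD-DMC,
\begin{equation}\label{eq:ub}
C\le\bar C\le\max I(U,Z;Y,T),
\end{equation}
where the maximum is over \emph{independent} $U$ and $Z$ in \eqref{eq:joint}.
\end{theorem}

\begin{IEEEproof}
Given a code, define
\begin{equation}\label{eq:UZ}
Z_i\triangleq h_i(S^{i-1},\cdot),\qquad U_i\triangleq f_i(M,T^{i-1},\cdot).
\end{equation}
The conditional law of $(Y_i,T_i)$ given $(M,S^{i-1},Y^{i-1})$ depends only on $(U_i,Z_i)$ and is given by \eqref{eq:joint}. By Fano's inequality, a sequence of rate-$R$ codes of vanishing error probability satisfies, for some $\epsilon_n\to0$,
\begin{align}
n(R-\epsilon_n)&\le\sum_{i=1}^n I(M;Y_i,T_i|Y^{i-1},T^{i-1})\\
&\le\sum_{i=1}^n\Bigl(H(Y_i,T_i|T^{i-1})-H(Y_i,T_i|M,S^{i-1},Y^{i-1})\Bigr)\\
&=\sum_{i=1}^n I(U_i,Z_i;Y_i,T_i|T^{i-1}).\label{eq:fano}
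\end{align}
Since $T^{i-1}$ is a function of $S^{i-1}$, the variables $M$, $S^{i-1}$, and $S_i$ remain independent conditional on $T^{i-1}$. Hence so do $U_i$, $Z_i$, and $S_i$, and no term in \eqref{eq:fano} exceeds the maximum in \eqref{eq:ub}.
\end{IEEEproof}

\subsection{The additive gain}

To compare \eqref{eq:ub} with \eqref{eq:sbs}, we replace $Z$ with another random quantizer, which will serve as a time-sharing variable. For quantizers $z',z$ and for $t\in\set{T}$, define the quantizer
\begin{equation}
z'[z,t]\colon\quad s\mapsto\begin{cases}t&\text{if }z(s)=t\\ z'(s)&\text{otherwise.}\end{cases}
\end{equation}
Given a random quantizer $Z$, let $\tau$ be uniform over $\set{T}$ and independent of $Z$, and let $(Z^{(j)},\tau^{(j)})$, $j=1,2,\ldots$, be further independent copies of $(Z,\tau)$. The \emph{rounding} of $Z$ is the random quantizer
\begin{equation}
\hat Z(s)\triangleq\tau^{(j)},\quad\text{where $j$ is the smallest index for which }Z^{(j)}(s)=\tau^{(j)}.
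\end{equation}
Each index qualifies independently with probability $1/N$, so $\hat Z$ is defined with probability one. Placing $(Z,\tau)$ at the head of the sequence shows that
\begin{equation}\label{eq:stationary}
\hat Z[Z,\tau]\ \text{ has the same distribution as }\ \hat Z .
\end{equation}
Note that the distribution of $\hat Z$ depends on that of $Z$ alone, and not on the channel.

\begin{lemma}\label{lem:round}
Let $S$, $U$, and $Z$ be independent and of finite range, with $Z$ a random quantizer. Let $T=Z(S)$, and let $Y$ be the output of an arbitrary channel of input $(U,T,S)$ and of finite output alphabet. For a quantizer $z$, let $J(z)$ be the value of $I(U;Y)$ when $Z$ is replaced with $z$. Then
\begin{equation}
\E\bigl[J(\hat Z)\bigr]\ge I(U,Z;Y,T)-\log(4N).
\end{equation}
\end{lemma}

\begin{IEEEproof}
It suffices to prove that every quantizer $z'$ satisfies
\begin{equation}\label{eq:onestep}
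\sum_{t\in\set{T}}\E\bigl[J(z'[Z,t])\bigr]\ge(N-1)J(z')+I(U,Z;Y,T)-\log(4N).
\end{equation}
Indeed, by \eqref{eq:stationary}, averaging over $z'=\hat Z$ turns the left-hand side into $N\,\E[J(\hat Z)]$.

Fix $z'$. Let $Y'$ be the output when $z'$ is used, and let $Q$ be its PMF. Next fix $z$ with $P_Z(z)>0$. Let $\tilde Y_t$ be the output when $z'[z,t]$ is used, and let $F_t$ be the indicator of $\{z(S)=t\}$. Since $F_t$ is independent of $U$,
\begin{align}
J(z'[z,t])&=I(U;\tilde Y_t|F_t)-I(U;F_t|\tilde Y_t)\\
&\ge\Pr(F_t=1)\,I(U;Y|T=t,Z=z)+\Pr(F_t=0)\,I(U;Y'|F_t=0)-H(F_t|\tilde Y_t).\label{eq:split}
\end{align}
We sum this over $t$. The first terms add up to $I(U;Y|T,Z=z)$. As to the second, every state belongs to exactly $N-1$ of the events $\{F_t=0\}$, so
\begin{equation}
\sum_t\frac{\Pr(F_t=0)}{N-1}\,\Pr(Y'=y|U=u,F_t=0)=\Pr(Y'=y|U=u),
\end{equation}
where the weights add up to one. Mutual information is convex in the channel law, so the second terms add up to at least $(N-1)J(z')$.

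For the third terms, define the increasing function $\varphi(x)\triangleq(1+x)^{1+x}x^{-x}$ on $x\ge0$, with $\varphi(0)=1$. Write $P(y,t|z)$ and $P(y,t)$ for the conditional and unconditional PMFs of $(Y,T)$. We have
\begin{equation}
\Pr(F_t=1,\tilde Y_t=y)=P(y,t|z),\qquad \Pr(F_t=0,\tilde Y_t=y)\le Q(y).
\end{equation}
Since $(p+q)\Hb\bigl(p/(p+q)\bigr)=p\log\varphi(q/p)$ for $p>0$, it follows that
\begin{equation}
\sum_t H(F_t|\tilde Y_t)\le\sum_{(y,t)\colon P(y,t|z)>0}P(y,t|z)\log\varphi\Bigl(\frac{Q(y)}{P(y,t|z)}\Bigr).
\end{equation}
Now average over $z$, and define
\begin{equation}
\beta\triangleq\frac{P(Y,T|Z)}{P(Y,T)},\qquad\gamma\triangleq\frac{Q(Y)}{P(Y,T)}.
\end{equation}
Because $I(U;Y|T,Z)=I(U,Z;Y,T)-\E[\log\beta]$, we obtain
\begin{equation}\label{eq:almost}
\sum_t\E\bigl[J(z'[Z,t])\bigr]\ge(N-1)J(z')+I(U,Z;Y,T)-\E\bigl[\log\bigl(\beta\,\varphi(\gamma/\beta)\bigr)\bigr].
\end{equation}

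It remains to bound the last term. The function $\varphi$ is concave, because by the Cauchy--Schwarz inequality
\begin{equation}
\frac{\varphi''(x)}{\varphi(x)}=\Bigl(\int_x^{x+1}\frac{dv}{v}\Bigr)^2-\int_x^{x+1}\frac{dv}{v^2}\le0 .
\end{equation}
It thus lies below its tangent at $1$, where $\varphi(1)=4$ and $\varphi'(1)=4\ln2$. Hence
\begin{equation}\label{eq:tangent}
\beta\,\varphi(\gamma/\beta)\le4\bigl((1-\ln2)\,\beta+(\ln2)\,\gamma\bigr).
\end{equation}
Clearly $\E[\gamma]\le\sum_{y,t}Q(y)=N$. Let $Q_t$ be the output PMF under the constant quantizer $t$. Dropping the restriction $z(S)=t$ shows that $P(y,t|z)\le Q_t(y)$, so also
\begin{equation}\label{eq:beta}
\E[\beta]\le\sum_{y,t}Q_t(y)=N.
\end{equation}
By \eqref{eq:tangent} and Jensen's inequality, the last expectation in \eqref{eq:almost} is at most $\log(4N)$, which proves \eqref{eq:onestep}.
\end{IEEEproof}

\begin{theorem}\label{thm:add}
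For every SD-DMC,
\begin{equation}\label{eq:add}
C\le\Cs+\log N+2,
\end{equation}
and, if $N=2$, then $C\le\Cs+\log e$. In the other direction, $\Gamma(N)>\log N$ for every $N\ge2$, and
\begin{equation}
\Gamma(2)\ge\log\frac52,\qquad\liminf_{N\to\infty}\bigl(\Gamma(N)-\log N\bigr)\ge\log e .
\end{equation}
\end{theorem}

\begin{IEEEproof}
The lower bounds are proved in Section~\ref{sec:exadd}. Let $U$ and $Z$ achieve the maximum in \eqref{eq:ub}. By \eqref{eq:sbs}, $J(z)\le\Cs$ for every $z$, so Theorem~\ref{thm:ub} and Lemma~\ref{lem:round} imply \eqref{eq:add}.

Now let $\set{T}=\{0,1\}$, and define $p(s)\triangleq\Pr(Z(s)=1)$. We have
\begin{equation}\label{eq:bin1}
I(U,Z;Y,T)\le I(U;Y,T)+I(Z;S,Y,T|U)=I(U;Y,T)+H(T|S).
\end{equation}
The distribution of $(U,S,T,Y)$ is unchanged if we replace $Z$ with the quantizer that outputs $1$ when $p(s)>\Omega$, where $\Omega$ is uniform over $[0,1]$ and independent of $(U,S)$. After this replacement,
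\begin{equation}\label{eq:bin2}
I(U;Y,T)\le I(U;Y,T|\Omega)\le\Cs+H(T|\Omega).
\end{equation}
With $G(\omega)\triangleq\Pr(p(S)>\omega)$,
\begin{align}
H(T|S)&=\E\bigl[\Hb(p(S))\bigr]=\int_0^1G(\omega)\log\frac{1-\omega}{\omega}\,d\omega,\\
H(T|\Omega)&=\int_0^1\Hb(G(\omega))\,d\omega\le\int_0^1\Bigl(G(\omega)\log\frac1{1-\omega}+(1-G(\omega))\log\frac1\omega\Bigr)d\omega .
\end{align}
Their sum is at most $\int_0^1\log(1/\omega)\,d\omega=\log e$.
\end{IEEEproof}

\begin{remark}
For general $N$, steps \eqref{eq:bin1} and \eqref{eq:bin2} can be combined with the strong functional representation lemma \cite{lielgamal18}. This yields \eqref{eq:add} with a term of order $\log\log N$ in place of the constant. Lemma~\ref{lem:round} removes that term.
\end{remark}

\subsection{The multiplicative gain}

Theorem~\ref{thm:add} says little about channels of small capacity. For those, it is known that $C$ is positive only if $\Cs$ is \cite[Sec.~II-A]{lw}. The next theorem makes this quantitative, even for helpers that know the message.

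\begin{theorem}\label{thm:mult}
Let $c>1$ satisfy
\begin{equation}\label{eq:c}
N^{1/c}\le\frac{N+c}{1+c}.
\end{equation}
Then, for every SD-DMC,
\begin{equation}\label{eq:mult}
C\le\Cm\le(N+c)\,\Cs .
\end{equation}
If $N=2$, then $\Cm\le4\,\Cs$. In the other direction, $\Lambda(N)\ge N+1$ for every $N\ge2$.
\end{theorem}

Condition \eqref{eq:c} holds with $c=3$ when $N=3$, with $c=2$ when $N\ge4$, and with any fixed $c>1$ when $N$ is large enough. Thus $\Lambda(3)\le 6$, $\Lambda(N)\le N+2$ for all other $N$, and $\Lambda(N)-N\to1$.

\begin{IEEEproof}
The lower bound is proved in Section~\ref{sec:exmult}. Let $C_0$ be the capacity of the unassisted channel $\bar W(y|x)\triangleq\sum_sP_S(s)W(y|x,s)$, and let $P_X$ and $Q$ be capacity-achieving input and output PMFs. Then $D(\bar W(\cdot|x)\|Q)\le C_0$ for all $x$, with equality when $P_X(x)>0$ \cite[Thm.~4.5.1]{gallager68}. After discarding the outputs that never occur, $Q$ is positive.

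Fix a strategy $u$ and a quantizer $z$, and let $P$ be the output PMF that they induce. By \eqref{eq:mc} and \eqref{eq:duality}, it suffices to bound $D(P\|Q)$. Since the input is always one of the symbols $u(t)$, the PMF $\bar P\triangleq N^{-1}\sum_t\bar W(\cdot|u(t))$ satisfies
\begin{equation}\label{eq:Pbar}
P\le N\bar P,\qquad D(\bar P\|Q)\le C_0 .
\end{equation}
Let the helper use $z$. Let the encoder use $u$ with probability $c/(N+c)$, and otherwise a constant strategy drawn according to $P_X$. The output PMF is then $\tilde Q\triangleq(NQ+cP)/(N+c)$, and \eqref{eq:sbs} and \eqref{eq:duality} give
\begin{equation}\label{eq:mix}
c\,D(P\|Q)+NC_0-(N+c)\,D(\tilde Q\|Q)\le(N+c)\,\Cs .
\end{equation}
We shall show that
\begin{equation}\label{eq:div}
(N+c)\,D(\tilde Q\|Q)\le(c-1)\,D(P\|Q)+N\,D(\bar P\|Q).
\end{equation}
Together, \eqref{eq:Pbar}--\eqref{eq:div} imply that $D(P\|Q)\le(N+c)\Cs$, and hence \eqref{eq:mult}.

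To prove \eqref{eq:div}, let $\psi(p)\triangleq p\ln p-p+1$, so that relative entropy in nats is $\sum_yQ(y)\,\psi(P(y)/Q(y))$. The function $\psi$ is nonnegative, vanishes at $1$, and increases on $[1,\infty)$. As $\bar P\ge P/N$, it suffices to show that
\begin{equation}
\Delta(p)\triangleq(c-1)\,\psi(p)+N\,\psi\bigl(\max\{1,p/N\}\bigr)-(N+c)\,\psi\bigl(\lambda(p)\bigr)
\end{equation}
is nonnegative for $p\ge0$, where $\lambda(p)\triangleq(N+cp)/(N+c)$. We have $\Delta(1)=0$ and
\begin{equation}
\Delta'(p)=(c-1)\ln p+\ln\max\{1,p/N\}-c\ln\lambda(p).
\end{equation}
The function $p^{1-1/c}-\lambda(p)$ is concave, is zero at $1$, and by \eqref{eq:c} is nonnegative at $N$. It is therefore nonpositive on $(0,1]$ and nonnegative on $[1,N]$, and so is $\Delta'$. For $p>N$ we have $\lambda(p)\le(p/N)\lambda(N)\le pN^{-1/c}$, so again $\Delta'(p)\ge0$. Thus $\Delta$ is minimized at $1$, which proves \eqref{eq:div}.

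Finally, let $N=2$. Swapping the two values of $u$ yields a strategy whose output PMF $P'$ under $z$ satisfies $P+P'=2\bar P$. Using the two strategies equiprobably, we get from \eqref{eq:duality}
\begin{equation}
D(P\|Q)+D(P'\|Q)\le2\,\Cs+2\,D(\bar P\|Q)\le2\,\Cs+2\,C_0\le4\,\Cs,
\end{equation}
which completes the proof.
\end{IEEEproof}

\subsection{Several transmitters}

Consider a state-dependent multiple-access channel $W(y|x_1,\ldots,x_m,s)$ whose $m$ encoders have independent messages and all receive the same causal help. For $\set{J}\subseteq\{1,\ldots,m\}$, write $R_{\set{J}}$ for $\sum_{j\in\set{J}}R_j$.

\begin{theorem}\label{thm:mac}
If $(R_1,\ldots,R_m)$ is achievable with a causal helper, then the capacity region with symbol-by-symbol helpers contains a tuple $(R_1',\ldots,R_m')$ with $R_j'\le R_j$ for all $j$ and
\begin{equation}
\sum_{j=1}^m(R_j-R_j')\le\log N+2 .
\end{equation}
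\end{theorem}

\begin{IEEEproof}
Define $Z_i$ and the strategy $U_{j,i}$ of Encoder $j$ as in \eqref{eq:UZ}. Conditional on $T^{i-1}$, these $m+1$ variables are independent. Repeating the proof of Theorem~\ref{thm:ub} conditional on the messages outside $\set{J}$ gives
\begin{equation}
R_{\set{J}}-\epsilon_n\le\frac1n\sum_{i=1}^nI\bigl(U_{\set{J},i},Z_i;Y_i,U_{\set{J}^{\mathrm{c}},i},T_i\,\big|\,T^{i-1}\bigr).
\end{equation}
For each $i$ and each value of $T^{i-1}$, apply Lemma~\ref{lem:round} with $U_{\set{J},i}$ as the input and $(Y_i,U_{\set{J}^{\mathrm{c}},i})$ as the output. The rounding is the same for all $\set{J}$. Let the time-sharing variable $\Omega$ consist of a uniformly drawn $i$, the value of $T^{i-1}$, and the rounded quantizer. Then, for all $\set{J}$,
\begin{equation}\label{eq:macround}
R_{\set{J}}\le\rho(\set{J})+\log(4N)+\epsilon_n,\qquad\rho(\set{J})\triangleq I(U_{\set{J}};Y|U_{\set{J}^{\mathrm{c}}},\Omega),
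\end{equation}
where $\Omega$ determines the quantizer and the strategies are independent conditional on $\Omega$. By the multiple-access coding theorem with coded time sharing \cite[Ch.~4]{elgamalkim11}, the symbol-by-symbol capacity region contains every nonnegative tuple with $R_{\set{J}}'\le\rho(\set{J})$ for all $\set{J}$. These tuples form a polymatroid of rank function $\rho$ \cite{tsehanly98}. By Edmonds's formula \cite{edmonds70}, the largest sum rate among those that satisfy $R_j'\le R_j$ for all $j$ is $\min_{\set{J}}\{\rho(\set{J})+R_{\set{J}^{\mathrm{c}}}\}$. By \eqref{eq:macround}, this is at least $\sum_jR_j-\log(4N)-\epsilon_n$. The theorem follows by letting $n\to\infty$, because the capacity region is compact.
\end{IEEEproof}

\section{Extremal Examples}\label{sec:examples}

In the examples below, some fields of the input carry data bits. Suppose that, over $n$ channel uses and with probability tending to one, the decoder can read at least $nR$ data bits, at positions that it knows and that are independent of the data. Then the capacity is at least $R$: if each message is assigned independent uniform data, a wrong message agrees with what was read with probability at most $2^{-nR}$.

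Each example has rare but long noise strings, which we call \emph{bursts}. They are too rare for a symbol-by-symbol helper to gain much by describing them. Our schemes use many blocks and convey the bursts of each block during the next, so the last block has negligible effect on the rate.

\subsection{Memory can be worth more than the description rate}\label{sec:exadd}

The test $B=\Theta^{(A)}$ and the hiding of data at position $B$ in the next example are adapted from \cite[Sec.~III-B]{lw}. The labels and the bursts provide the second use of memory.

\begin{example}\label{ex:add}
Let $\set{T}=\{1,\ldots,N\}$. Fix $\delta\in(0,1)$, integers $r_1,\ldots,r_N$, and positive integers $b,\nu,\eta$ with $\eta+\min_\ell r_\ell>0$. The input is
\begin{equation}
X=(A,B,D,D',D''),
\end{equation}
where $A,B\in\set{T}$, and where $D$, $D'$, and $D''$ are binary strings of lengths $\eta+\max_\ell r_\ell$, $\nu$, and $b$. There are two kinds of states. The output reveals the kind, the symbol $A$, and the following.
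\begin{itemize}
\item With probability $1-\delta$, the state is a uniformly drawn \emph{permutation} $\Pi$ of $\set{T}$. The output then contains the \emph{label} $L=\Pi(B)$ and a tuple $\mathbf{Y}=(Y^{(1)},\ldots,Y^{(N)})$ of strings of length $\eta+r_L$. The string $Y^{(B)}$ is a prefix of $D$, and the channel draws the others independently and uniformly.
\item With probability $\delta$, the state is a \emph{test} $(\Theta,\Xi)$, where $\Theta=(\Theta^{(1)},\ldots,\Theta^{(N)})\in\set{T}^N$ and the burst $\Xi\in\{0,1\}^b$ are independent and uniform. The output then contains $D''\oplus\Xi$. It also contains $D'$ if $B=\Theta^{(A)}$, and an erasure symbol otherwise.
\end{itemize}
\end{example}

Define
\begin{equation}\label{eq:sigma}
\sigma\triangleq\max\bigl\{\E[r_L]-H(B|L)\bigr\},
\end{equation}
where the maximum is over all choices of $B$ as a function of the uniform permutation $\Pi$, and $L=\Pi(B)$.

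\begin{claim}\label{cl:add}
In Example~\ref{ex:add}:
\begin{enumerate}
\item For every PMF $P_L$ on $\set{T}$ with $\delta b<(1-\delta)H(P_L)$,
\begin{equation}
C\ge\delta(\nu+b)+(1-\delta)\Bigl(\eta+\sum_\ell P_L(\ell)\,r_\ell\Bigr).
\end{equation}
\item With symbol-by-symbol helpers,
\begin{equation}
\Cs\le\delta(\nu+\log N)+(1-\delta)(\eta+\sigma)+\epsilon_\eta+\epsilon_\nu',
\end{equation}
where $\epsilon_\eta\to0$ as $\eta\to\infty$ uniformly in $(\delta,b,\nu)$, and $\epsilon_\nu'\to0$ as $\nu\to\infty$ with the other parameters fixed.
\end{enumerate}
\end{claim}

\begin{IEEEproof}
\emph{General causal helper.} Set $T_0\triangleq1$. The encoder sends $A_i=T_{i-1}$ and $B_i=T_i$, and fills the three strings with data. From $A_{i+1}$ the decoder learns $B_i$.

On a test, the helper sends $T_i=\Theta_i^{(T_{i-1})}$, so $D_i'$ is received. On a permutation, it picks whichever label $L_i$ it wishes and sends $T_i=\Pi_i^{-1}(L_i)$. The decoder sees this label and, knowing $B_i$, reads $\eta+r_{L_i}$ bits of $D_i$.

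The labels thus form a noiseless link from the helper to the decoder. Fix a small $\epsilon>0$. With probability tending to one, the number of tests in a block of length $n$ is within $n\epsilon$ of $n\delta$. The bursts of the block, concatenated and padded, then fit in $n(\delta+\epsilon)b$ bits. By the assumption on $P_L$, the helper can map these bits injectively to sequences of $\lfloor n(1-\delta-\epsilon)\rfloor$ labels whose type tends to $P_L$. It uses these labels on the first permutations of the next block. The decoder thereby learns the bursts and reads $D_i''$ at every test. Counting the data bits that are read, and letting $\epsilon\to0$, proves the first part.

\emph{Symbol-by-symbol helper.} Fix a quantizer $z$. Call a strategy \emph{legal} if, together with $z$, it yields $B=\Theta^{(A)}$ on every test. Let $a(t)$ and $b(t)$ be the values of $A$ and $B$ that a legal strategy assigns to $t$. Conditional on the state being a test, the events $\{T=t\}$ form a partition, and each is contained in the event $\{\Theta^{(a(t))}=b(t)\}$ of probability $1/N$. Hence all the inclusions are equalities, and the latter events are disjoint. This forces $a(\cdot)$ to be constant and $b(\cdot)$ to be a bijection, and it shows that $z$ determines both.

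If $U$ takes only legal values, then $A$ is therefore constant, and $B$ is a function of the state that determines $T$. The kind of the state is independent of $U$, so we treat the kinds separately. Conditional on a test,
\begin{equation}
I(U;Y)\le\nu+b-H(\Xi|T)\le\nu+\log N.
\end{equation}
Conditional on a permutation, $(B,L)$ is independent of $U$, and
\begin{align}
I(U;Y)&=H(\mathbf{Y}|L)-H(\mathbf{Y}|L,U,B)-H(B|L)+H(B|\mathbf{Y},L,U)\\
&\le N\,\E[\eta+r_L]-(N-1)\,\E[\eta+r_L]-H(B|L)+\epsilon_\eta\label{eq:fanoB}\\
&\le\eta+\sigma+\epsilon_\eta .
\end{align}
Here \eqref{eq:fanoB} uses Fano's inequality: one can guess $B$ to be a position that holds the string that $U$ would have placed there, and this fails with probability at most $N2^{-\eta-\min_\ell r_\ell}$. Legal strategies thus yield a mutual information of at most
\begin{equation}
C_1\triangleq\delta(\nu+\log N)+(1-\delta)(\eta+\sigma)+\epsilon_\eta .
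\end{equation}

An illegal strategy fails at least one of the $N^N2^b$ equiprobable tests. If $U$ takes only illegal values, then
\begin{equation}
I(U;Y)\le H(Y)\le C_2\triangleq\delta\nu\,(1-N^{-N}2^{-b})+\kappa,
\end{equation}
where $\kappa$ does not depend on $\nu$ or $z$. For a general $U$ that is legal with probability $p$,
\begin{equation}
I(U;Y)\le\Hb(p)+p\,C_1+(1-p)\,C_2\le\log\bigl(2^{C_1}+2^{C_2}\bigr).
\end{equation}
Since $C_1-C_2\to\infty$ as $\nu\to\infty$, the second part follows.
\end{IEEEproof}

We can now prove the lower bounds in Theorem~\ref{thm:add}. Choose $P_L(\ell)$ proportional to $2^{r_\ell}$, fix $0<R<H(P_L)$, and set $\delta=R/b$. Take $b$ and $\eta$ large, and then $\nu$ large. Letting $R$ approach $H(P_L)$, we obtain from Claim~\ref{cl:add} that, for all integers $r_1,\ldots,r_N$,
\begin{equation}\label{eq:Gamma}
\Gamma(N)\ge H(P_L)+\sum_\ell P_L(\ell)\,r_\ell-\sigma=\log\sum_\ell2^{r_\ell}-\sigma .
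\end{equation}

For $N=2$, take $(r_1,r_2)=(2,0)$. There are four choices of $B$ in \eqref{eq:sigma}. The two constant ones give $1-0$, the choice $\Pi^{-1}(1)$ gives $2-1$, and $\Pi^{-1}(2)$ gives $0-1$. So $\sigma=1$, and $\Gamma(2)\ge\log5-1$.

For general $N$, fix $k<N$, and let $r_\ell$ be zero for $\ell\le k$ and less than $-N!\log N$ for $\ell>k$. A choice of $B$ for which $L>k$ can occur is then worse than the choice $\Pi^{-1}(1)$. Hence \eqref{eq:Gamma} implies
\begin{equation}\label{eq:Gammak}
\Gamma(N)>\log k+\min H(B|L),
\end{equation}
where the minimum is over the choices of $B$ for which $L\le k$ always holds. With $k=1$ this reads $\Gamma(N)>\log N$. With $k=\lfloor N^{1/3}\rfloor$ the right-hand side is at least $\log(eN)-o(1)$; see the appendix.

\subsection{Memory can multiply the capacity by nearly $N+1$}\label{sec:exmult}

\begin{example}\label{ex:mult}
Let $\set{T}=\mathbb{Z}_N$. Fix integers $K\ge2$ and $b\ge1$, and probabilities $\delta,\delta_1,\delta_2$ with $0<\delta<1$ and $\delta_1+\delta_2\le1$. The input is
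\begin{equation}
X=(A,B,B',D),
\end{equation}
where $A\in\{1,\ldots,K\}$, where $B,B'\in\mathbb{Z}_N$, and where $D\in\{0,1\}^b$. With probability $\delta$, the state is a uniformly drawn burst $\Xi\in\{0,1\}^b$, and the output is $D\oplus\Xi$. Otherwise the state is a uniformly drawn \emph{table} $\Theta\in\mathbb{Z}_N^K$, and the channel picks one of three modes, independently of everything else:
\begin{itemize}
\item Mode~1, of probability $\delta_1$: the output is $A$ if $B=\Theta^{(A)}$, and $0$ otherwise.
\item Mode~2, of probability $\delta_2$: the output is $B'-\Theta^{(A)}$.
\item Mode~3, of the remaining probability: the output is an erasure.
\end{itemize}
The output also indicates which of the four cases occurred. We assume that
\begin{equation}
\delta_2\log N\le R_0\triangleq\frac{\delta_1\log K}{N}.
\end{equation}
\end{example}

\begin{claim}\label{cl:mult}
In Example~\ref{ex:mult}:
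\begin{enumerate}
\item If $\delta b<(1-\delta)(NR_0+\delta_2\log N)$, then
\begin{equation}
C\ge\frac{\delta b}{1+\delta b/\log N}.
\end{equation}
If, in addition, the past states are revealed to the encoder, then the capacity is at least $\delta b$.
\item With symbol-by-symbol helpers, even if the decoder receives the help,
\begin{equation}
\Cs\le\Cb\le(1+\epsilon_K)R_0+\delta\log N,
\end{equation}
where $\epsilon_K$ depends only on $N$ and $K$ and tends to zero as $K\to\infty$.
\end{enumerate}
\end{claim}

\begin{IEEEproof}
\emph{General causal helper.} Suppose that the helper and the encoder both know a pair $(a,v)\in\{1,\ldots,K\}\times\mathbb{Z}_N$. On a table the helper sends $T=\Theta^{(a)}$, and on a burst an arbitrary symbol. The encoder sends $(A,B,B')=(a,T,T+v)$. The output is then $a$ in Mode~1 and $v$ in Mode~2. Treating bursts as erasures, we obtain a DMC of input $(a,v)$ and of capacity $(1-\delta)(NR_0+\delta_2\log N)$. The field $D$ remains free to carry data.

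Fix a small $\epsilon>0$. With probability tending to one, the bursts in a block of length $n$ fit in $n(\delta+\epsilon)b$ bits. After each block, the helper spends $\lceil n(\delta+\epsilon)b/\log N\rceil$ additional channel uses on sending these bits to the encoder. Both now know them, so in the next block they convey them to the decoder using a code of small maximal error probability for the above DMC. The decoder then reads $D_i$ at every burst, which amounts to at least $n(\delta-\epsilon)b$ bits per block. If the encoder knows the past states, the additional channel uses are not needed. This proves the first part.

\emph{Symbol-by-symbol helper.} Fix a quantizer. The pair consisting of $T$ and the case that occurred is independent of $U$, so we can bound $I(U;Y|T)$ case by case. Conditional on a burst, it is at most $b-H(\Xi|T)\le\log N$. Mode~3 contributes nothing. In what follows we condition on the state being a table.

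The entries of $\Theta$ are independent, so $\sum_aI(\Theta^{(a)};T)\le\log N$. Let $k\triangleq\lceil\log K\rceil$ and $\epsilon\triangleq(\log N)/k$, and let $\set{A}$ consist of the $k$ indices $a$ for which $I(\Theta^{(a)};T)$ is largest. For $a\notin\set{A}$ we have $I(\Theta^{(a)};T)\le\epsilon$ and hence, by Pinsker's inequality,
\begin{equation}\label{eq:pinsker}
\Pr(\Theta^{(a)}=\theta,\,T=t)\le\frac{P_T(t)}{N}+\sqrt\epsilon\qquad\text{for all }\theta,t .
\end{equation}
Let $Q_1$ be the equal mixture of the point mass at $0$, the uniform PMF on $\set{A}$, and the uniform PMF on $\{1,\ldots,K\}$. Let $Q_2$ be uniform on $\mathbb{Z}_N$. By \eqref{eq:duality}, the contribution of Modes~1 and~2 to $I(U;Y|T)$ is at most
\begin{equation}\label{eq:modes}
\max_u\sum_tP_T(t)\bigl(\delta_1d_1(t)+\delta_2d_2(t)\bigr),
\end{equation}
where $d_j(t)$ is the relative entropy between the Mode-$j$ output law given $(U,T)=(u,t)$ and $Q_j$.

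Suppose that $u(t)$ has $(A,B)=(a,\theta)$. If $a\in\set{A}$, then $d_1(t)\le\log(3k)$ and $\delta_2d_2(t)\le\delta_2\log N\le R_0$. If $a\notin\set{A}$, then
\begin{equation}
d_1(t)\le\log3+\Pr(\Theta^{(a)}=\theta\,|\,T=t)\log K,\qquad P_T(t)\,d_2(t)\le I(\Theta^{(a)};T)\le\epsilon .
\end{equation}
Using \eqref{eq:pinsker}, we see that in both cases the $t$-th term in \eqref{eq:modes} is at most
\begin{equation}
P_T(t)\bigl(R_0+\delta_1\log(3k)\bigr)+\delta_1\sqrt\epsilon\log K+\delta_2\epsilon .
\end{equation}
Sum over $t$, and recall that $\delta_1=NR_0/\log K$ and $\delta_2\le R_0$. This gives the second part, with
$\epsilon_K=N\log(3k)/\log K+N^2\sqrt\epsilon+N\epsilon$.
\end{IEEEproof}

To prove the lower bound in Theorem~\ref{thm:mult}, fix a small $R_0>0$ and $0<R<(N+1)R_0$. Choose $\delta_1=NR_0/\log K$, $\delta_2=R_0/\log N$, and $\delta=R/b$. As $K$ and $b$ tend to infinity, Claim~\ref{cl:mult} gives $\Cb\le R_0+o(1)$ and $C\ge R/(1+R/\log N)$. Letting $R\to(N+1)R_0$ and then $R_0\to0$, we conclude that
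\begin{equation}\label{eq:ratio}
\Lambda(N)\ge\sup\frac{C}{\Cb}\ge N+1 .
\end{equation}

\begin{remark}\label{rem:genies}
In Example~\ref{ex:mult}, take instead $\delta_1=1$, $\delta_2=0$, and $\delta b=\log K-1$, with $K$ large and then $b$ large. By Claim~\ref{cl:mult} and Theorem~\ref{thm:add}, $C\le(1+o(1))(\log K)/N$. But the capacity becomes at least $\log K-1$ if the helper is told the message, if the decoder is told the state, or if the encoder is told the past states. In particular, strictly causal state information, which is useless on its own, can multiply the causal-helper capacity by nearly $N$.
\end{remark}

\subsection{When the decoder also receives the help}

Memory is also useful when the help reaches both terminals \cite[Sec.~III-C]{lw}. In this setting its largest worth can be found exactly.

\begin{claim}
The supremum of $\bar C-\Cb$ over all SD-DMCs is $\log N$, and the ratio $\bar C/\Cb$ is unbounded.
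\end{claim}

\begin{IEEEproof}
In \eqref{eq:ub} we have $I(U,Z;Y,T)=I(U;Y|T,Z)+I(Z;Y,T)$. The first term is at most $\Cb$. The second is $\E[\log\beta]$, which by \eqref{eq:beta} is at most $\log N$.

Now take Example~\ref{ex:mult} with $\delta_1=\delta_2=0$ and $\delta=R/b$, where $0<R<\log N$. The helper can describe the bursts of each block to the decoder during the next, so $\bar C\ge R$. But $\Cb\le\delta\log N$, which tends to zero as $b\to\infty$.
\end{IEEEproof}

\section{The Block-Markov Scheme}\label{sec:bm}

The scheme of \cite[Sec.~IV]{lw} achieves
\begin{equation}
\Rbm\triangleq\max\min\bigl\{I(U;Y|V,Z),\ I(U,Z;V,Y)-I(V;T|Y)\bigr\}.
\end{equation}
Here $U$, $V$, and $Z$ are arbitrary finite auxiliary variables, and the maximum is over the distributions
\begin{equation}
P_S(s)\,P_Z(z)\,P_{T|SZ}(t|s,z)\,P_{U|Z}(u|z)\,P_{X|UT}(x|u,t)\,P_{V|T}(v|t)\,W(y|x,s)
\end{equation}
in which $P_{T|SZ}$ and $P_{X|UT}$ are deterministic. In the worst case, this rate falls short of capacity by nearly the same factor as $\Cs$ does.

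\begin{theorem}\label{thm:bm}
For every SD-DMC, $\Cs\le\Rbm\le\Cb\le\Cs+\log N$. For every $N\ge2$,
\begin{equation}
N+1\le\sup\frac{C}{\Rbm}\le\Lambda(N),
\end{equation}
where the supremum is over all SD-DMCs of positive capacity.
\end{theorem}

\begin{IEEEproof}
Constant $V$ and $Z$ give $\Rbm\ge\Cs$, as noted in \cite{lw}. Conditional on $Z$, the quantizer is deterministic, $U$ is independent of $(S,T,V)$, and $V$ is generated from $T$ alone. Hence
\begin{equation}
I(U;Y|V,Z)=I(U;Y,V|Z)\le I(U;Y,T|Z)=I(U;Y|T,Z)\le\Cb .
\end{equation}
The theorem now follows from \eqref{eq:bar} and \eqref{eq:ratio}.
\end{IEEEproof}

\section{Concluding Remarks}\label{sec:conclusion}

Why do the two uses of memory not add up to $2\log N$? Example~\ref{ex:add} with $k$ usable labels offers some intuition. A helper with memory has $k$ acceptable descriptions to choose from, and it spends this freedom on signaling $\log k$ bits to the decoder. A symbol-by-symbol helper can spend the same freedom on making its description predictable, so that the decoder's ignorance of it costs only about $\log(N/k)$ bits. What the second use of memory gains, the first therefore loses. Lemma~\ref{lem:round} shows that this trade is available on every channel at a cost of at most two bits.

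The multiplicative gain has a different source. An encoder that does not coordinate with the helper can still guess the help it would have wanted, and it guesses correctly once in $N$ times. On a very noisy channel the helper has time to share the past noise with the encoder. The two can then convey it jointly, as they would a message known to both, and every bit so conveyed uncovers a data bit at the decoder. The block-Markov scheme of \cite{lw} misses this gain because its help never tells the encoder anything new about past states.

We have not determined the exact constant in the additive gain: for large $N$, our bounds place $\Gamma(N)-\log N$ between $1.44$ and $2$ bits.

\appendix

We bound the right-hand side of \eqref{eq:Gammak} for $k=\lfloor N^{1/3}\rfloor$. Let $B$ be a function of $\Pi$ such that $L=\Pi(B)\le k$ always holds. Let $q(\cdot|\ell)$ be the conditional PMF of $B$ given $L=\ell$, chosen arbitrarily if $\ell$ never occurs. Define
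\begin{equation}
V_\ell\triangleq\frac Nk\,q\bigl(\Pi^{-1}(\ell)\,\big|\,\ell\bigr),\quad\ell=1,\ldots,k,\qquad V\triangleq\max_{\ell\le k}V_\ell .
\end{equation}
Since $B=\Pi^{-1}(L)$, we have $0<q(B|L)\le kV/N$, so
\begin{equation}\label{eq:app1}
\log k+H(B|L)\ge\log N-\E[\log V].
\end{equation}

Let $p_\ell(x)\triangleq\Pr(V_\ell>x)$ and $\mu(x)\triangleq\sum_{\ell\le k}p_\ell(x)$. Each $\Pi^{-1}(\ell)$ is uniform, so $\E[V_\ell]=1/k$. Consequently $\int_0^\infty\mu(x)\,dx=1$ and, by Markov's inequality, $p_\ell(x)\le1/(kx)$. The distribution of $(\Pi^{-1}(1),\ldots,\Pi^{-1}(k))$ is within total variation distance $k^2/N$ of that of $k$ independent uniform symbols. Fix $x_0\in(0,1)$. Using $0\le e^{-p}-(1-p)\le p^2$, we get, for $x\ge x_0$,
\begin{equation}
\Pr(V\le x)\ge\prod_{\ell\le k}\bigl(1-p_\ell(x)\bigr)-\frac{k^2}{N}\ge e^{-\mu(x)}-\zeta,\qquad\zeta\triangleq\frac1{kx_0^2}+\frac{k^2}{N}.
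\end{equation}
Since $e^{-\mu}/x=e^{-\mu-\ln x}\ge1-\mu-\ln x$ and $\Pr(V>x)\le\mu(x)$,
\begin{align}
-\E[\ln V]&=\int_0^1\frac{\Pr(V\le x)}{x}\,dx-\int_1^\infty\frac{\Pr(V>x)}{x}\,dx\\
&\ge\int_{x_0}^1(1-\ln x)\,dx-\int_0^\infty\mu(x)\,dx-\zeta\ln\frac1{x_0}\\
&=1-x_0(2-\ln x_0)-\zeta\ln\frac1{x_0}.
\end{align}
This bound does not depend on the choice of $B$. Letting $N\to\infty$, so that $\zeta\to0$, and then $x_0\to0$, we find that the right-hand side of \eqref{eq:app1} is at least $\log(eN)-o(1)$. This completes the proof of Theorem~\ref{thm:add}. The same constant $\log e$ arises in the related problem of minimum-entropy set cover \cite{cardinal08}.

\end{document}
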